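\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,tikz-cd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GM}{{}^{\cG}\!\cM}
\newcommand{\GMB}{{}^{\cG}\!\cM_B}
\newcommand{\BGMB}{{}^{\,\cG}_B\cM_B}
\newcommand{\BHM}{{}^{\cH}_B\cM}
\newcommand{\di}{\diamond}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\bx}{\mathbin{\square}}

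\title[A short proof of the Takeuchi-Schneider equivalence]
{A short proof of the Takeuchi-Schneider equivalence for homogeneous spaces of Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Takeuchi-Schneider equivalence that Kowalzig and Weber established for principal homogeneous spaces of Hopf algebroids. The Hopf condition is used once, and only as the bijectivity of a map. Passing to a kernel and then to a cokernel shows that the Takeuchi functor preserves and reflects exactness, and the equivalence follows by applying this functor to the sequence that defines the cotensor product. No translation map occurs, nor any exchange of tensor and cotensor products. The argument is valid for quotient module corings, and it also yields the Hermisson type classification of covariant calculi.
\end{abstract}

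\maketitle

\tableofcontents

\section{Introduction}

An equivariant vector bundle on a homogeneous space is determined by its fibre over the base point, which is a representation of the stabiliser. In noncommutative geometry, where Hopf algebras take the place of groups, this principle survives as the equivalence of Takeuchi \cite{Tak79} and Schneider \cite{Schn} between relative Hopf modules and comodules over a quotient. Hermisson \cite{Her} used it to extend Woronowicz's classification of covariant calculi \cite{Wor} from quantum groups to their homogeneous spaces, and this in turn underlies the work of Heckenberger and Kolb \cite{HK} on quantum flag manifolds.

When groups are replaced by groupoids, the ground field gives way to a possibly noncommutative base algebra $R$, and Hopf algebras to the Hopf algebroids of Schauenburg \cite{Sch00}. These need not have an antipode: one only asks that a certain Galois map $\alpha$ be bijective. Kowalzig and Weber \cite{KW} have carried the equivalence over to this setting. They start from a surjection $\pi\colon\cG\to\cH$ of right Hopf algebroids, where the coring underlying $\cG$ is $R$-flat on both sides. The ring $B=\cG^{\mathrm{co}\cH}$ is called a \emph{principal homogeneous space} if $B\subseteq\cG$ is a Hopf-Galois extension and $\cG$ is a faithfully flat left $B$-module, see Definition \ref{def:phs} and Remark \ref{rem:hyp}. Their main result \cite[Prop.~4.15 \& Thm.~4.19]{KW}, which we reprove as Proposition \ref{prop:adj} and Theorem \ref{thm:main}, is the following.

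\begin{theorem*}
If $B$ is a principal homogeneous space, then the Takeuchi functors
$$
\Phi\colon\BGMB\to\BHM,\quad M\mapsto M/MB^+,
\qquad\quad
\Psi\colon\BHM\to\BGMB,\quad N\mapsto\cG\bx_\cH N,
$$
form an adjoint equivalence of categories.
\end{theorem*}

The proof in \cite{KW}, the only one we know of in this generality, follows Takeuchi's strategy and compares two isomorphisms,
\begin{equation}\label{eq:two}
M\otimes_B\cG\cong\cG\otimes_R\Phi(M)
\qquad\text{and}\qquad
\Psi(N)\otimes_B\cG\cong\cG\otimes_RN.
\end{equation}
The first is established by writing down an inverse. This calls for the calculus of translation maps: the identities satisfied by $\alpha^{-1}$, their counterparts for comodules, a product rule on Hopf modules, and the stability of $B$ under translation \cite[Lems.~2.12, 4.11 \& 4.16]{KW}. The second needs a colinear Galois isomorphism for the coring $\cG/\cG B^+$ and two exchanges of tensor with cotensor products \cite[Lems.~4.10, 4.11 \& 4.17]{KW}.

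The purpose of this article is to show that one can do without all formulae for inverses, and also without the second isomorphism. In \S\ref{sec:comod}, the bijectivity of $\alpha$ is passed on to the Galois map of any comodule by taking a \emph{kernel}. In \S\ref{sec:proof}, the first map in \eqref{eq:two} arises as the \emph{cokernel} of a square formed by two such Galois maps. Hence $\Phi$ preserves and reflects exactness. It then turns the sequence defining $\Psi(N)$ into the standard cofree copresentation of $N$, and the theorem can be read off. The same exactness identifies the image under $\Phi$ of the universal calculus, and in \S\ref{sec:calc} this gives a brief proof of the main application \cite[Thm.~5.3]{KW}, see Theorem \ref{thm:calc}:

\begin{theorem*}
Up to isomorphism, the left $\cG$-covariant first order differential calculi on a principal homogeneous space $B$ are classified by the subobjects of $B^+$ in $\BHM$.
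\end{theorem*}

Since the product of $\cH$ plays no r\^ole in the argument, we prove both theorems for a quotient left module coring $\cH$ of $\cG$. This admits the case $B=\cG$, which had to be treated separately in \cite{KW}, see Example \ref{ex:trivial}.

Several ingredients are borrowed. For Hopf algebras, the first isomorphism in \eqref{eq:two} is Takeuchi's \cite[p.~456]{Tak79}; Skryabin \cite{Sk} reviews this theory and shows how much of it survives under flatness alone. The statement of Lemma \ref{lem:alpha} is known: Han and Schauenburg \cite[\S3.1]{HS} prove it by an explicit inverse, and our proof is a variant of the cotensor argument in \cite[Lem.~2.9]{KW}. Reasoning with natural Galois maps in place of antipodes is the viewpoint of the theory of Hopf monads \cite{BLV,AC}. Our final step is the argument behind Beck's theorem \cite[\S VI.7]{ML}, carried out directly. (Co)monadic methods have been applied to coideal subalgebras, for example, in \cite{Chr}, and to the correspondence between comodule subrings and left ideal coideals of a Hopf algebroid in \cite{EGSV}. None of these results is assumed below. We rely only on the elementary properties of comodules recalled in \S\ref{sec:comod}.

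\subsection*{Notation}
All algebras are associative and unital over a commutative ring $\Bbbk$, and $R$ is a fixed such algebra. Summation signs are suppressed, both in Sweedler's notation and for general elements of tensor products. An object also stands for its identity map. Exactness of a sequence always refers to the underlying $\Bbbk$-modules.

\section{Hopf algebroids, comodules, and Galois maps}

This section fixes our conventions and contains the only use of the Hopf condition.

\subsection{Left bialgebroids and right Hopf algebroids}\label{sec:bialg}
A \emph{left bialgebroid} \cite{Tak77,Boe} over $R$ is an algebra $\cG$ together with algebra maps $s\colon R\to\cG$ and $t\colon R^{\mathrm{op}}\to\cG$ with commuting images, and an $R$-coring structure $(\Delta,\ve)$ on the bimodule given by $r\lact g\ract r':=s(r)t(r')g$. One requires that $g_{(1)}t(r)\otimes g_{(2)}=g_{(1)}\otimes g_{(2)}s(r)$, that $\Delta$ be unital and multiplicative, and that
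\begin{equation}\label{eq:counit}
\ve(1)=1,\qquad \ve(gg')=\ve\big(g\,s\ve(g')\big)=\ve\big(g\,t\ve(g')\big).
\end{equation}

As in \cite{HS}, we use two symbols for tensor products over $R$. For a left $\cG$-module $U$ and a left $R$-module $V$, put
$$
U\di V:=U_\ract\otimes_RV,\qquad\text{so that}\qquad t(r)u\di v=u\di rv.
$$
This is a left $R$-module by $r(u\di v)=s(r)u\di v$, and $\cG\di V$ is moreover a right $\cG$-module by multiplication on the first factor. From now on, whenever $\cG$ or a subring stands next to the symbol $\otimes_R$, the algebra $R$ acts on it by multiplication with $s(R)$ on the relevant side. One calls $\cG$ a \emph{right Hopf algebroid} if
\begin{equation}\label{eq:alpha}
\alpha\colon\cG\otimes_R\cG\to\cG\di\cG,\quad g\otimes g'\mapsto g_{(1)}g'\di g_{(2)}
\end{equation}
is bijective.

\emph{Throughout, $\cG$ is a right Hopf algebroid such that $\cG_\ract$ and ${}_\lact\cG$ are flat over $R$.}

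The module $\cG_\ract$ is then faithfully flat, since the map $\cG\di V\to V$, $g\di v\mapsto\ve(g)v$, is surjective for every $V$.

\subsection{Comodules and their Galois maps}\label{sec:comod}
A left comodule over an $R$-coring $\cC$ is a left $R$-module $X$ with a left $R$-linear, coassociative, and counital map $\lambda_X\colon X\to\cC\otimes_RX$, $x\mapsto x_{(-1)}\otimes x_{(0)}$. Its \emph{standard copresentation}
\begin{equation}\label{eq:copres}
0\longrightarrow X\xrightarrow{\ \lambda_X\ }\cC\otimes_RX
\xrightarrow{\ \Delta\otimes X-\cC\otimes\lambda_X\ }\cC\otimes_R\cC\otimes_RX
\end{equation}
is exact. Indeed, the counit splits $\lambda_X$, and if $\Delta(c)\otimes x=c\otimes\lambda_X(x)$, then applying the counit to the first factor gives $c\otimes x=\lambda_X(\ve(c)x)$.

Let $\GM$ be the category of left comodules over the coring $\cG$, for which the tensor products in \eqref{eq:copres} are written $\di$. We recall its basic structure from \cite{Sch98} and \cite[\S3]{Boe}. Each $X\in\GM$ is an $R$-bimodule with right action $xr:=\ve(x_{(-1)}s(r))x_{(0)}$, colinear maps are $R$-bilinear, and
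\begin{equation}\label{eq:right}
\lambda_X(xr)=x_{(-1)}s(r)\di x_{(0)},\qquad\quad
x_{(-1)}\di x_{(0)}r=x_{(-1)}t(r)\di x_{(0)}.
\end{equation}
The category $\GM$ is monoidal, the product of $X$ and $Y$ being the bimodule $X\otimes_RY$ with coaction $x\otimes y\mapsto x_{(-1)}y_{(-1)}\di(x_{(0)}\otimes y_{(0)})$. Kernels of colinear maps are subcomodules because $\cG_\ract$ is flat. Finally, every left $R$-module $V$ gives a \emph{cofree} comodule $\cG\di V$, with coaction $\Delta\di V$ and right action $(g\di v)r=gs(r)\di v$.

\begin{lemma}\label{lem:alpha}
For every $X\in\GM$, the Galois map
$$
\alpha_X\colon X\otimes_R\cG\to\cG\di X,\quad x\otimes g\mapsto x_{(-1)}g\di x_{(0)}
$$
is bijective.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{eq:right}, and it is natural in $X$. For a cofree comodule $X=\cG\di V$, it is the composite of the two bijections
$$
(\cG\di V)\otimes_R\cG\longrightarrow(\cG\otimes_R\cG)\di V\xrightarrow{\ \alpha\di V\ }\cG\di\cG\di V.
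$$
Here the first is the reordering $(g\di v)\otimes g'\mapsto(g\otimes g')\di v$, and the second makes sense because $\alpha(t(r)g\otimes g')=g_{(1)}g'\di t(r)g_{(2)}$. By \eqref{eq:copres}, an arbitrary $X$ is the kernel of a colinear map between cofree comodules. Both $-\otimes_R\cG$ and $\cG\di-$ preserve this kernel by flatness, so $\alpha_X$ is bijective as well.
\end{proof}

\section{The Takeuchi-Schneider equivalence}

We first set up the categories and functors that occur in the theorem and check that the functors are adjoint. The equivalence is then proven in \S\ref{sec:proof}.

\subsection{Hopf kernels and relative Hopf modules}\label{sec:kernel}
Fix an $R$-coring $\cH$ that is also a left $\cG$-module, along with a surjective, left $\cG$-linear morphism of corings $\pi\colon\cG\to\cH$. The main example is a surjection of Hopf algebroids over $R$, with $\cG$ acting by $gh:=\pi(g)h$. Put $\rho(g):=g_{(1)}\di\pi(g_{(2)})$ and define the \emph{left Hopf kernel} of $\pi$ by
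$$
B:=\cG^{\mathrm{co}\cH}:=\{b\in\cG\mid\rho(b)=b\di\pi(1)\},\qquad\quad B^+:=B\cap\ker\ve.
$$
For $g\in\cG$ and $b\in B$, we have
\begin{equation}\label{eq:rho}
\rho(gb)=g_{(1)}b_{(1)}\di g_{(2)}\pi(b_{(2)})=g_{(1)}b\di\pi(g_{(2)}).
\end{equation}
Hence $B$ is a subalgebra of $\cG$, and it contains $s(R)$. It is also a subcomodule, being the kernel of the colinear map $g\mapsto\rho(g)-g\di\pi(1)$ into the cofree comodule $\cG\di\cH$. Thus $\Delta(B)\subseteq\cG\di B$, and $B$ is a monoid in $\GM$. The map $b\mapsto b^+:=b-s\ve(b)$ is a left $R$-linear projection of $B$ onto $B^+$, and
\begin{equation}\label{eq:kill}
\ve(\cG B^+)=0,\qquad\quad\pi(\cG B^+)=0.
\end{equation}
The first equation follows from \eqref{eq:counit}. It implies the second, on applying $\ve$ to the first factor in \eqref{eq:rho}.

If $U$ is a left $\cG$-module and $V$ a left $B$-module, then $B$ acts on $U\di V$ \emph{diagonally}, that is, by $b(u\di v):=b_{(1)}u\di b_{(2)}v$. This is well defined by \eqref{eq:right} for $X=B$.

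\begin{definition}
We write $\GMB$ and $\BGMB$ for the categories of right $B$-modules and of $B$-bimodules in the monoidal category $\GM$. In the second case, for instance, an object is a $B$-bimodule and $\cG$-comodule $M$ such that $rmr'=s(r)ms(r')$ and
$$
\lambda_M(bmb')=b_{(1)}m_{(-1)}b'_{(1)}\di b_{(2)}m_{(0)}b'_{(2)}.
$$
We write $\BHM$ for the category of left $B$-modules $N$ with a left $\cH$-coaction $\lambda_N\colon N\to\cH\di N$ that is $B$-linear for the diagonal action. In each case, morphisms preserve all actions and coactions.
\end{definition}

Every cofree comodule $\cG\di V$ lies in $\GMB$, with $B$ multiplying the first factor from the right. If $V$ is a left $B$-module, the diagonal action makes it an object of $\BGMB$.

\subsection{The Takeuchi functors}\label{sec:functors}
For $M\in\GMB$, put $\ol M:=M/MB^+$ and denote classes by $[m]$. This is a left $R$-module, and a left $B$-module if $M\in\BGMB$. By \eqref{eq:right} and counitality,
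$$
m_{(-1)}b_{(1)}\di m_{(0)}\,s\ve(b_{(2)})=m_{(-1)}\,t\ve(b_{(2)})\,b_{(1)}\di m_{(0)}=m_{(-1)}b\di m_{(0)}
$$
for $m\in M$ and $b\in B$. Subtracting this from $\lambda_M(mb)$ gives the identity on which the proof rests:
\begin{equation}\label{eq:key}
\lambda_M(mb)-m_{(-1)}b\di m_{(0)}=m_{(-1)}b_{(1)}\di m_{(0)}(b_{(2)})^+.
\end{equation}

Now let $M\in\BGMB$. The map
$$
\eta_M\colon M\to\cG\di\ol M,\quad m\mapsto m_{(-1)}\di[m_{(0)}]
$$
is colinear and left $B$-linear, and \eqref{eq:key} shows that it is right $B$-linear. By \eqref{eq:kill}, the left $B$-linear map $(\pi\di\ol M)\circ\eta_M$ therefore vanishes on $MB^+$. The induced map $[m]\mapsto\pi(m_{(-1)})\di[m_{(0)}]$ inherits coassociativity and counitality from $\lambda_M$, so we obtain a functor
$$
\Phi\colon\BGMB\to\BHM,\quad M\mapsto\ol M.
$$

For $N\in\BHM$, the cotensor product $\Psi(N):=\cG\bx_\cH N$ is defined by the exact sequence
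\begin{equation}\label{eq:cotensor}
0\longrightarrow\Psi(N)\longrightarrow\cG\di N\xrightarrow{\ \rho\di N-\cG\di\lambda_N\ }\cG\di(\cH\di N).
\end{equation}
Both $\cG\di\lambda_N$ and $\rho\di N$ are morphisms in $\BGMB$. For the former, this holds because $\lambda_N$ is $B$-linear. The latter is colinear and left $B$-linear because $\Delta$ is coassociative and multiplicative, and right $B$-linear by \eqref{eq:rho}. Hence \eqref{eq:cotensor} is a sequence in $\BGMB$, and we obtain a functor $\Psi\colon\BHM\to\BGMB$.

\begin{proposition}\label{prop:adj}
The functor $\Phi$ is left adjoint to $\Psi$, with unit $\eta$ and counit
$$
\kappa_N\colon\Phi\Psi(N)\to N,\quad[g\di n]\mapsto\ve(g)n.
$$
\end{proposition}

\begin{proof}
By coassociativity, $\eta_M$ takes values in $\Psi\Phi(M)$, and $\kappa_N$ is well defined by \eqref{eq:kill}. For $g\di n\in\Psi(N)$, applying $\ve$ to the first factor of $g\di\lambda_N(n)=\rho(g)\di n$ yields
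\begin{equation}\label{eq:kappa}
\lambda_N\big(\kappa_N[g\di n]\big)=\pi(g)\di n.
\end{equation}
As $\pi\di N$ and the injection $\lambda_N$ are $B$-linear, so is $\kappa_N$. As the right hand side equals $\pi(g_{(1)})\di\ve(g_{(2)})n$, the map $\kappa_N$ is colinear. Both $\eta$ and $\kappa$ are visibly natural, and the two triangle identities are the counit axioms $\ve(m_{(-1)})[m_{(0)}]=[m]$ and $g_{(1)}\di\ve(g_{(2)})n=g\di n$.
\end{proof}

\subsection{Proof of the equivalence}\label{sec:proof}
Read as a commutative square, Eq.~\eqref{eq:key} gives the first isomorphism in \eqref{eq:two}.

\begin{lemma}\label{lem:zeta}
For every $M\in\GMB$, there is a bijection
$$
\zeta_M\colon M\otimes_B\cG\to\cG\di\ol M,\quad m\otimes g\mapsto m_{(-1)}g\di[m_{(0)}],
$$
which is natural in $M$.
\end{lemma}

\begin{proof}
The left $R$-linear map $e\colon M\otimes_RB\to M$, $m\otimes b\mapsto mb^+$, has cokernel $\ol M$. Setting $\partial(m\otimes b\otimes g):=mb\otimes g-m\otimes bg$, we thus have a diagram with exact rows
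$$
\begin{tikzcd}
M\otimes_RB\otimes_R\cG \arrow[r,"\partial"] \arrow[d,"\alpha_{M\otimes_RB}"']
& M\otimes_R\cG \arrow[r] \arrow[d,"\alpha_M"]
& M\otimes_B\cG \arrow[r] \arrow[d,dashed,"\zeta_M"] & 0\\
\cG\di(M\otimes_RB) \arrow[r,"\cG\di e"]
& \cG\di M \arrow[r]
& \cG\di\ol M \arrow[r] & 0.
\end{tikzcd}
$$
The left square commutes: on $m\otimes b\otimes g$, this is \eqref{eq:key} multiplied by $g$ from the right. Its vertical maps are bijective by Lemma \ref{lem:alpha}, and hence so is the induced map $\zeta_M$ of cokernels. Naturality is clear from the formula.
\end{proof}

\begin{definition}\label{def:phs}
We say that $B$ is a \emph{principal homogeneous space} if $\cG$ is faithfully flat as a left $B$-module and the extension $B\subseteq\cG$ is \emph{Hopf-Galois}, that is, the map
$$
\chi\colon\cG\otimes_B\cG\to\cG\di\cH,\quad g\otimes g'\mapsto g_{(1)}g'\di\pi(g_{(2)}),
$$
well defined by \eqref{eq:rho}, is bijective.
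\end{definition}

\begin{theorem}[Takeuchi-Schneider equivalence]\label{thm:main}
If $B$ is a principal homogeneous space, then $\eta$ and $\kappa$ are isomorphisms. Hence $\Phi$ and $\Psi$ form an adjoint equivalence $\BGMB\simeq\BHM$.
\end{theorem}

\begin{proof}
By faithful flatness, both $-\otimes_B\cG$ and $\cG\di-$ preserve and reflect exactness. Lemma \ref{lem:zeta} therefore shows that
\begin{equation}\label{eq:exact}
\text{\emph{the functor $M\mapsto\ol M$ on $\GMB$ preserves and reflects exactness.}}
\end{equation}

By \eqref{eq:kill}, the map $\pi$ induces a map $\bar\pi\colon\ol\cG\to\cH$, and $\chi=(\cG\di\bar\pi)\circ\zeta_\cG$. Since $\chi$ and $\zeta_\cG$ are bijective, so is $\cG\di\bar\pi$, and hence so is $\bar\pi$. By right exactness of the tensor product, $\pi\di V$ thus induces an isomorphism
\begin{equation}\label{eq:cofree}
\ol{\cG\di V}\cong\ol\cG\di V\cong\cH\di V
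\end{equation}
for every left $R$-module $V$.

Now apply $M\mapsto\ol M$ to \eqref{eq:cotensor}. By \eqref{eq:exact}, \eqref{eq:cofree}, and \eqref{eq:kappa}, the result is the exact sequence
$$
0\longrightarrow\Phi\Psi(N)\xrightarrow{\ \lambda_N\circ\kappa_N\ }\cH\di N
\xrightarrow{\ \Delta_\cH\di N-\cH\di\lambda_N\ }\cH\di\cH\di N.
$$
Comparing with \eqref{eq:copres}, we see that $\lambda_N\circ\kappa_N$ and $\lambda_N$ are injections with the same image. Hence $\kappa_N$ is bijective. The triangle identity $\kappa_{\Phi(M)}\circ\Phi(\eta_M)=\mathrm{id}$ then shows that $\Phi(\eta_M)$ is bijective, and by \eqref{eq:exact} so is $\eta_M$.
\end{proof}

\begin{remark}\label{rem:hyp}
For a surjection of right Hopf algebroids, Definition \ref{def:phs} together with the standing assumption of \S\ref{sec:bialg} gives the principal homogeneous spaces of \cite{KW}. The Hopf-Galois condition is stated in the introduction of that paper and enters the proof through \cite[Lem.~4.17]{KW}, although it is not repeated in \cite[Def.~4.18]{KW}.

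It cannot be left out. Take $R=\Bbbk=\mathbb{C}$, and let $\pi\colon\mathcal{O}(\mathrm{SL}_2)\to\mathcal{O}(P)$ be the restriction of functions to the upper triangular subgroup $P$. Then $B=\mathcal{O}(\mathbb{P}^1)=\mathbb{C}$, so that all flatness conditions hold. But the two categories consist of the rational representations of $\mathrm{SL}_2$ and of $P$, and only the first is semisimple.
\end{remark}

\begin{remark}\label{rem:flat}
The flatness of $\cH_\ract$, a standing assumption in \cite[\S4.4]{KW}, was not used. It follows from \eqref{eq:exact} and \eqref{eq:cofree}, which exhibit $\cH\di-$ as a composite of two exact functors.
\end{remark}

\section{Covariant calculi on principal homogeneous spaces}\label{sec:calc}

In this section, $B$ is a principal homogeneous space. As $\cG_\ract$ and $\cH_\ract$ are flat, kernels and cokernels in $\BGMB$ and $\BHM$ are those of the underlying modules. Subobjects are therefore just submodules closed under all actions and coactions. We regard $B$ as an object of $\BHM$ by left multiplication and the coaction $b\mapsto\pi(b_{(1)})\di b_{(2)}$.

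\begin{definition}[{\cite[Defs.~3.1 \& 3.3]{KW}}]
A \emph{left $\cG$-covariant first order differential calculus} on $B$ is an object $\Omega\in\BGMB$ with a colinear, and hence $R$-bilinear, map $\dd\colon B\to\Omega$ such that $\dd(bb')=(\dd b)b'+b\,\dd b'$ and $\Omega=B\,\dd B$. An \emph{isomorphism} of calculi is an isomorphism in $\BGMB$ that intertwines the differentials.
\end{definition}

\begin{theorem}\label{thm:calc}
The left ideal $B^+$ is a subobject of $B$ in $\BHM$. Assigning to a subobject $I\subseteq B^+$ the pair
$$
\Omega_I:=\cG\bx_\cH(B^+/I),\qquad\quad\dd_Ib:=b_{(1)}\di\big((b_{(2)})^++I\big),
$$
gives a bijection between the subobjects of $B^+$ and the isomorphism classes of left $\cG$-covariant first order differential calculi on $B$.
\end{theorem}

\begin{proof}
We begin with the customary reduction to the universal calculus \cite{Wor}. Let $\Omega^u\in\BGMB$ be the kernel of the multiplication $\mu\colon B\otimes_RB\to B$. The map $\dd_ub:=b\otimes1-1\otimes b$ is a colinear derivation, and every $b\otimes b'\in\Omega^u$ equals $-b\,\dd_ub'$, so $(\Omega^u,\dd_u)$ is a covariant calculus. For any covariant calculus $(\Omega,\dd)$, the map
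$$
\Omega^u\to\Omega,\quad b\otimes b'\mapsto(\dd b)b'=-b\,\dd b'
$$
is the unique morphism in $\BGMB$ that takes $\dd_u$ to $\dd$, and it is surjective. Hence $K\mapsto\Omega^u/K$ is a bijection from the subobjects of $\Omega^u$ to the isomorphism classes of covariant calculi.

Next, we compute $\Phi(\Omega^u)$. We have $BB^+=B^+$ by \eqref{eq:kill}, and $B=s(R)\oplus B^+$ as left $R$-modules. Therefore $\Phi(B)=B/B^+$, and $b\mapsto[b\otimes1]$ is an isomorphism $B\to\Phi(B\otimes_RB)$ in $\BHM$, with inverse $[b\otimes b']\mapsto b\,s\ve(b')$. It turns $\Phi(\mu)$ into the projection $B\to B/B^+$. The kernel $B^+$ is thus a subobject, and by \eqref{eq:exact} we obtain an isomorphism
$$
\Phi(\Omega^u)\cong B^+,\quad[\dd_ub]\mapsto b^+.
$$

By Theorem \ref{thm:main}, the assignment $K\mapsto I:=\Phi(K)$ is now a bijection between the subobjects of $\Omega^u$ and those of $B^+$, and $\Phi(\Omega^u/K)\cong B^+/I$. The unit $\eta$ gives an isomorphism $\Omega^u/K\cong\Omega_I$, which sends the class of $\dd_ub$ to $\dd_Ib$ because $\dd_u$ is colinear.
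\end{proof}

\begin{example}\label{ex:trivial}
Let $\cH=R$ be the trivial coring, with $\cG$ acting by $g\cdot r:=\ve(gs(r))$, and let $\pi=\ve$. In general this is not a morphism of bialgebroids, but it fits into \S\ref{sec:kernel}. Here $B=\cG$, and $\chi$ is the canonical isomorphism $\cG\otimes_\cG\cG\cong\cG$, so $B$ is a principal homogeneous space. Moreover, $\BHM$ is the category ${}_\cG\cM$ of left $\cG$-modules. Theorem \ref{thm:main} becomes the fundamental theorem ${}^\cG_\cG\cM_\cG\simeq{}_\cG\cM$ for covariant bimodules, and Theorem \ref{thm:calc} becomes the Woronowicz type classification of covariant calculi on $\cG$ by left ideals contained in $\ker\ve$. These are \cite[Thms.~2.15 \& 3.9]{KW}, where they are stated without assuming ${}_\lact\cG$ to be flat. For Hopf algebroids that are flat on both sides, they are thus special cases of the results on homogeneous spaces; compare \cite[Rem.~5.4]{KW}.
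\end{example}

\end{document}
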